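# Universal strong laws for the Nadaraya–Watson estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study almost sure consistency of the classical Nadaraya–Watson estimator when the design distribution is arbitrary and the response is unbounded. First, we prove a weak type maximal inequality over all sample sizes and all bandwidths. For the usual kernels it gives strong universal $L^p$ consistency under the minimal conditions $E|Y|^p<\infty$, $h_n\to0$, $nh_n^d\to\infty$, and it covers data-driven bandwidths. Second, for regular bandwidth sequences we give a necessary and sufficient condition for universal pointwise strong consistency. For $h_n=n^{-\gamma}$ a first moment is not enough, and the exact condition is $Y\in L\log\log L$. A first moment does suffice for suitable bandwidths within a factor $(\log n)^\varepsilon$ of $n^{-\gamma}$.

## 1. Introduction

Let $(X,Y),(X_1,Y_1),\dots$ be i.i.d. in $\mathbb R^d\times\mathbb R$ with $E|Y|<\infty$. Let $\mu$ be the law of $X$ and $m(x)=E(Y\mid X=x)$. With $K_h(u)=K(u/h)$ and $0/0=0$, the Nadaraya–Watson estimator is
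$$m_{n,h}(x)=\sum_{i\le n}W_{n,h,i}(x)Y_i,\qquad W_{n,h,i}(x)=\frac{K_h(X_i-x)}{\sum_{j\le n}K_h(X_j-x)} .$$

Maumy and Varron [12] deduced from a nonstandard functional limit law that this estimator is not strongly consistent at a point when $nh_n^d\sim c\log\log n$. They assume all conditional exponential moments and a local density. The underlying question is when the estimator does obey a strong law. Kolmogorov's law needs only a first moment, so one asks for the same here, with no assumption on $\mu$. The question has an integrated and a pointwise form.

### Previous results

**Integrated error.** Devroye and Wagner [5] and Spiegelman and Sacks [13] proved universal consistency in mean. For bounded $Y$, Devroye and Krzyżak [4] showed that $h_n\to0$ and $nh_n^d\to\infty$ are necessary and sufficient for universal almost sure convergence. Zhang [20] obtained strong $L^1$ consistency under a moment of order greater than one. Under the natural moment condition, strong universal consistency was proved by Walk for the window kernel with special piecewise constant bandwidths [16] and for smooth kernels with suitably regular bandwidths [17]. Hansmann, Kohler and Walk [10] extended these results. To my knowledge, no result covered all sequences with $h_n\to0$ and $nh_n^d\to\infty$. The uniform-in-bandwidth theory of Einmahl and Mason [6] assumes a design density.

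**Pointwise convergence.** Say that the *pointwise strong law* holds if, almost surely, $m_{n,h_n}(x)\to m(x)$ for $\mu$-a.e. $x$. By Fubini's theorem the order of the two quantifiers is irrelevant. The law holds for bounded $Y$ if $h_n\to 0$ and $nh_n^d/\log n\to\infty$ [2, 7].

Kozek, Leslie and Schuster [11] studied whether it holds for all distributions with $E|Y|<\infty$, a property they call the *universal strong law for conditional expectations*. The available results for this estimator either restrict $\mu$ or require a stronger moment. The weakest such moment condition I know of is $E|Y|\log^+|Y|<\infty$; see [11, 19] and [9, Ch. 25]. The universal law is known for modified estimators [1], recursive estimators [15] and nearest neighbours [18].

### New results

Fix a norm on $\mathbb R^d$, with closed balls $B(x,r)$. Kernels are Borel functions $K:\mathbb R^d\to[0,1]$ bounded away from zero near the origin. After rescaling the norm, $K\ge b>0$ on $B(0,1)$. We consider two classes.

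* **(R)** $K(u)=\kappa(\|u\|)$, where $\kappa$ is nonincreasing and, for some $a>0$, $\kappa(r+a)\le\kappa(r)/2$ for all $r\ge0$.
* **(Q)** $K$ has bounded support, is maximal at $0$, and has convex level sets $\{K>t\}$.

Class (R) contains every compactly supported radially nonincreasing kernel, such as the window and Epanechnikov kernels. It also contains the Gaussian and Laplace kernels. Class (Q) contains the usual compactly supported product kernels.

**Theorem 1.** *Let $K$ satisfy (R) or (Q), let $p\ge1$, and let $E|Y|^p<\infty$.*

*(a) There is a constant $C$, depending only on $K$ and $d$, such that for all $\lambda>0$,*
$$P\Big(\sup_{n\ge1}\,\sup_{h>0}\int|m_{n,h}|^p\,d\mu>\lambda\Big)\le \frac{C\,E|Y|^p}{\lambda}.$$

*(b) If $0<a_n\le b_n\to0$ and $na_n^d\to\infty$, then*
$$\sup_{a_n\le h\le b_n}\int|m_{n,h}-m|^p\,d\mu\to0\qquad\text{a.s.}$$

Thus the necessary conditions of [4] are also sufficient for unbounded responses. Moreover, any rule that selects a bandwidth in $[a_n,b_n]$ from the data is strongly universally consistent. Section 4 gives a nearest neighbour version and shows that the tail condition in (R) cannot be dropped.

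For the pointwise problem, call $(h_n)$ **regular** if there are real numbers $1\le N_1<N_2<\cdots$, $\eta_j>0$, $\Lambda\ge1$ and $0<\beta<1/d$ such that $\rho_j=N_{j+1}/N_j$ is nondecreasing and
$$2\le\eta_j/\eta_{j+1}\le\rho_j^{\beta},\qquad \eta_j\le h_n\le\Lambda\eta_j\quad\text{for } N_j\le n<N_{j+1}.$$
In particular $\rho_j>2$. Call a regular sequence **polynomial** if also $\eta_j/\eta_{j+1}\ge\rho_j^\alpha$ for some $\alpha>0$ and all $j$.

**Theorem 2.** *Let $K$ satisfy (R), let $(h_n)$ be regular, and let $w:[0,\infty)\to[1,\infty)$ be nondecreasing. Consider the condition*
$$\sup_j\frac{\log j}{w(N_j)\log\rho_j}<\infty.\tag{1}$$

*(a) If (1) holds, the pointwise strong law holds for every distribution with $E|Y|w(|Y|)<\infty$.*

*(b) Suppose that (1) fails, and that $K$ has bounded support or $(h_n)$ is polynomial. Then there are a compactly supported $\mu$ and a noiseless response $Y=m(X)\ge0$ with $EYw(Y)<\infty$ such that, almost surely,*
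$$\limsup_n m_{n,h_n}(x)=\infty\quad\text{for $\mu$-a.e. }x.$$

**Corollary 3.** *Let $K$ satisfy (R) and let $0<\gamma<1/d$.*

*(a) Let $h_n\asymp n^{-\gamma}$. The pointwise strong law holds for all distributions with $E|Y|w(|Y|)<\infty$ if and only if*
$$\liminf_{t\to\infty}\frac{w(t)}{\log\log t}>0.$$
*In particular, the universal strong law is false for these bandwidths.*

*(b) For every $\varepsilon>0$, the universal strong law is true for some nonincreasing sequence with $n^{-\gamma}\le h_n=O(n^{-\gamma}(\log n)^\varepsilon)$.*

*(c) Let $K$ have bounded support and $h_n=e^{-H(\log n)}$, where $H$ is concave, increases to infinity, and has $H'\le\gamma$. The universal strong law holds if and only if $h_n\ge n^{-A/\log\log n}$ for some $A$ and all large $n$.*

*Proof, given Theorem 2.* Let $Q=2^{1/\gamma}$. For (a), take $N_j=Q^j$. Then (1) reads $\log j=O(w(Q^j))$.

For (b), take $N_j=Q^{j-1}(j!)^\varepsilon$ and $h_n=N_j^{-\gamma}$ on $[N_j,N_{j+1})$. Then (1) holds with $w=1$.

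For (c), define $N_j$ by $H(\log N_j)=H(0)+j\log2$. Concavity makes $\rho_j$ nondecreasing. Hence (1) with $w=1$ is equivalent to $j\log j=O(\log N_j)$, that is, to $H(s)=O(s/\log s)$. ∎

**Conventions.** The letters $C,c$ denote positive constants that may change. Suprema over real parameters of jointly Borel functions are universally measurable, and we work with completed measures.

## 2. Preliminaries

The use of cones goes back to Stone [14]. We need a version with a geometric gain.

**Lemma 4.** *Under (R) or (Q), there are a Borel partition $\Gamma_1,\dots,\Gamma_q$ of $\mathbb R^d$ and constants $\delta>0$, $\theta>1$, $0<c_0\le1$ with the following property. Put $\ell(u)=\lfloor\|u\|/\delta\rfloor$. If $u,v\in\Gamma_s$ and $\ell(v)\le\ell(u)$, then*
$$K(v-u)\ge c_0\,\theta^{\ell(v)}K(-u).$$

*Proof.* Partition the unit sphere into finitely many Borel sets of diameter at most $\epsilon$. Take the cones over them and add $0$ to one cone. For $u,v$ in the same cone,
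$$\|u-v\|\le\big|\|u\|-\|v\|\big|+\epsilon\min(\|u\|,\|v\|).\tag{2}$$
If $\ell(v)\le\ell(u)$ but $\|v\|>\|u\|$, then $\ell(v)=\ell(u)$ and $\|u-v\|\le\delta+\epsilon\|u\|$.

*Case (R).* Take $\epsilon=\delta=1/4$. If $\|u\|\le1$, then $\|u-v\|\le1$ and $\ell(v)\le4$, so the bound $K(v-u)\ge b$ suffices. If $\|u\|>1$, then $\|u-v\|\le\|u\|-\ell(v)/8$, whichever of $u,v$ is longer. Hence $K(v-u)\ge2^{\lfloor\ell(v)/(8a)\rfloor}K(-u)$.

*Case (Q).* Let $K$ vanish outside $B(0,R)$, and take $\delta=1/2$ and $\epsilon=1/(2R)$. We may assume $\|u\|\le R$. Then $\ell(v)\le2R$, so it suffices to prove $K(v-u)\ge bK(-u)$. This is clear if $v=0$. It is also clear if $\|v\|>\|u\|$, since then $\|v-u\|\le1$. Otherwise put $t=\|v\|/\|u\|\in(0,1]$. We have
$$v-u=(1-t)(-u)+t(v/t-u),\qquad \|v/t-u\|\le1.$$
Convexity of the level sets gives $K(v-u)\ge\min(K(-u),b)\ge bK(-u)$. ∎

Define the *shells* and *sectors* at $y$ by
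$$S_{s,l}(y,h)=\{x\in y+\Gamma_s:\ell((x-y)/h)=l\},\qquad \{x\in y+\Gamma_s:\|x-y\|<r\}\quad(0\le r\le\infty).$$
Lemma 4 says that
$$K_h(z-x)\ge c_0\theta^{l'}K_h(y-x)\quad\text{if }x\in S_{s,l}(y,h),\ z\in S_{s,l'}(y,h),\ l'\le l.\tag{3}$$

For $x$ in the support of $\mu$, write
$$M(x,r)=\mu(B(x,r)),\qquad p_h(x)=EK_h(X-x),\qquad T_hf(x)=\frac{E\,f(X)K_h(X-x)}{p_h(x)}.$$
Both $K_h$ and $p_h$ are nondecreasing in $h$, and $p_h(x)\ge bM(x,h)$. We use two standard facts:
$$\int_{B(y,R)}\frac{\mu(dx)}{M(x,r)}\le C(R/r)^d\quad(R\ge r),\tag{4}$$
$$\inf_{0<r\le1}M(x,r)/r^d>0\quad\text{for $\mu$-a.e. }x.\tag{5}$$
For (4), partition $B(y,R)$ into at most $C(R/r)^d$ sets of diameter at most $r$. Each contributes at most one. For (5), see [2, Lemma 2.2].

**Lemma 5.** *Under (R) or (Q),*
$$\sup_{y,h}\int\frac{K_h(y-x)}{p_h(x)}\,\mu(dx)\le C.\tag{6}$$
*If $f\in L^1(\mu)$, then $T_hf\to f$ in $L^1(\mu)$ as $h\to0$. Under (R), the convergence also holds $\mu$-a.e.*

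These are versions of lemmas in [4, 7].

*Proof.* By (3), $p_h(x)\ge c_0\theta^lK_h(y-x)\mu(S_{s,l}(y,h))$ on $S_{s,l}(y,h)$. So this shell contributes at most $c_0^{-1}\theta^{-l}$ to the integral. This proves (6), and shows that the operators $T_h$ are uniformly bounded on $L^1(\mu)$.

The kernel decays at least exponentially. By (5), for a.e. $x$ and every $r>0$,
$$\sup_{\|u\|>r}K_h(u)/p_h(x)\to0\qquad(h\to0).\tag{7}$$
Thus $T_hf\to f$ boundedly and a.e. when $f$ is bounded and continuous. Convergence in $L^1$ for all $f$ follows by density.

By Besicovitch's differentiation theorem, for a.e. $x$ and every $\epsilon>0$ there is $r>0$ such that $|f-f(x)|$ has $\mu$-average at most $\epsilon$ on all open or closed balls centred at $x$ of radius at most $r$. Under (R), $K_h(\cdot-x)1_{B(x,r)}$ is a mixture of indicators of such balls. Together with (7), this gives $\limsup_{h\to0}|T_hf(x)-f(x)|\le\epsilon$. ∎

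**Lemma 6.** *Let $Z,Z_1,Z_2,\dots$ be i.i.d., and let $0\le f_h\le F$ be nondecreasing in the real parameter $h$. Then*
$$E\max_{n\le N}\sup_h\Big|\sum_{i\le n}\big(f_h(Z_i)-Ef_h(Z)\big)\Big|^2\le64\,N\,EF(Z)^2 .$$

*Proof.* Doob's inequality reduces the problem to $n=N$, at the cost of a factor 4. With independent uniform variables $U_i$,
$$f_h(Z_i)=E\big[F(Z_i)1\{U_iF(Z_i)<f_h(Z_i)\}\mid Z_i\big].$$
By Jensen's inequality we may replace $f_h(Z_i)$ by the variable inside the brackets. Symmetrization costs another factor 4. Given all $(Z_i,U_i)$, the index sets $\{i:U_iF(Z_i)<f_h(Z_i)\}$ increase with $h$. After reordering, the symmetrized sums are therefore partial sums of a single Rademacher series. Doob's inequality gives the last factor 4. ∎

## 3. The maximal inequality

The main step is to show that any $J$ marked points receive total integrated weight $O(J/n)$, simultaneously for all bandwidths and with no logarithmic loss. In this section $Z_1,\dots,Z_n$ are i.i.d. with law $\mu$, and $Z(A)=\#\{j:Z_j\in A\}$.

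**Lemma 7.** *Let $g_1,\dots,g_J:\mathbb R^d\to[0,\infty]$ be Borel. For $r\in[0,\infty]^J$ put $U(r)=\bigcup_i\{g_i<r_i\}$. For $t\geq0$, with probability at least $1-e^{-t}$,*
$$n\mu(U(r))\le4\big(Z(U(r))+2J+t\big)\quad\text{for all }r.$$

*Proof.* Put $\nu=n\mu$. We construct a deterministic tree of sets, starting from $V_\emptyset=\emptyset$. Given $V=V_{j_1\dots j_{i-1}}$ and an integer $j_i\ge0$, let
$$\mathcal R=\{s:\ j_i\le\nu(\{g_i<s\}\setminus V)<j_i+1\}.$$
If $\mathcal R$ is nonempty, define
$$V_{j_1\dots j_i}=V\cup\bigcap_{s\in\mathcal R}\{g_i<s\}.$$
The intersection can be taken along a nonincreasing sequence, so $\nu(V_{j_1\dots j_i}\setminus V)\ge j_i$. Every leaf $\mathbf j=(j_1,\dots,j_J)$ therefore satisfies $\nu(V_{\mathbf j})\ge|\mathbf j|:=\sum_i j_i$.

Given $r$, choose $j_1,j_2,\dots$ successively so that $r_i\in\mathcal R$ at step $i$. By induction, $V_{j_1\dots j_i}\subset\bigcup_{i'\le i}\{g_{i'}<r_{i'}\}$. Hence $V_{\mathbf j}\subset U(r)$, and
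$$\nu(U(r))\le\sum_i\nu\big(\{g_i<r_i\}\setminus V_{j_1\dots j_{i-1}}\big)\le|\mathbf j|+J.$$
For any Borel set $V$ we have $Ee^{-Z(V)}=(1-(1-e^{-1})\mu(V))^n\le e^{-\nu(V)/2}$. Consequently
$$E\sup_re^{\nu(U(r))/4-Z(U(r))}\le\sum_{\mathbf j}e^{(|\mathbf j|+J)/4-|\mathbf j|/2}\le\Big(\frac{e^{1/4}}{1-e^{-1/4}}\Big)^J\le e^{2J}.$$
Markov's inequality completes the proof. ∎

**Proposition 8.** *Fix $y_1,\dots,y_J\in\mathbb R^d$ and put*
$$\Phi_h(x)=\frac{\sum_iK_h(y_i-x)}{\sum_iK_h(y_i-x)+\sum_jK_h(Z_j-x)}.$$
*There is a constant $C_1$, depending only on $K$ and $d$, such that for all $t\ge0$,*
$$P\Big(n\sup_{h>0}\int\Phi_h\,d\mu>C_1(J+t)\Big)\le e^{-t}.$$

*Proof.* Apply Lemma 7 to the $qJ$ functions equal to $\|x-y_i\|$ on $y_i+\Gamma_s$ and to $\infty$ elsewhere. With probability at least $1-e^{-t}$,
$$n\mu(U)\le4(Z(U)+2qJ+t)\tag{8}$$
for every union $U$ of sectors, one for each pair $(i,s)$. Fix a sample with this property, and any $h>0$.

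Define $\phi_{i,s}=0$ outside $y_i+\Gamma_s$, and
$$\phi_{i,s}(x)=\Big(1+\sum_{l'\le l}\theta^{l'}Z(S_{s,l'}(y_i,h))\Big)^{-1}\quad\text{for }x\in S_{s,l}(y_i,h).$$
Put $\Sigma=\sum_{i,s}\phi_{i,s}$. These functions have three properties.

1. $\Phi_h\le c_0^{-1}\min(1,\Sigma)$, by (3).
2. Each level set $\{\phi_{i,s}>\tau\}$, $\tau>0$, is a sector at $y_i$.
3. $\sum_j\phi_{i,s}(Z_j)\le\sum_{l\ge0}\theta^{-l}$, since the points of the $l$th shell contribute at most $\theta^{-l}$ in total.

Take independent uniform variables $\tau_{i,s}$ on $(0,1)$, and let $U=\bigcup_{i,s}\{\phi_{i,s}>\tau_{i,s}\}$. A point $x$ belongs to $U$ with probability $1-\prod_{i,s}(1-\phi_{i,s}(x))$. This lies between $\frac12\min(1,\Sigma(x))$ and $\Sigma(x)$. By property 2 we may average (8) over the $\tau_{i,s}$. Using property 3, we get
$$\frac n2\int\min(1,\Sigma)\,d\mu\le4\Big(\sum_j\Sigma(Z_j)+2qJ+t\Big)\le C(J+t).$$
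Property 1 finishes the proof. ∎

**Proof of Theorem 1(a).** Put $V_i=|Y_i|^p$. By Jensen's inequality, $|m_{n,h}|^p\le\sum_iW_{n,h,i}V_i$. For $n=1$ this is at most $V_1$. For $n\geq2$ we bound the contribution of the even indices $i$. The odd indices are treated symmetrically.

Fix $k\ge1$ and condition on all pairs with even index. For $t>0$, let $I_t$ be the set of even $i<2^{k+1}$ with $V_i>t$. It is empty for $t\ge V_k^*$, where $V_k^*$ is the maximum of $V_i$ over even $i<2^{k+1}$.

Apply Proposition 8 with marked points $X_i$, $i\in I_t$. For the $Z_j$, take the $2^{k-1}$ design points with odd index at most $2^k$. If $2^k\le n<2^{k+1}$, then $\sum_{i\in I_t,\,i\le n}W_{n,h,i}\le\Phi_h$. Therefore
$$\max_{2^k\le n<2^{k+1}}\sup_h\int\sum_{i\in I_t,\,i\le n}W_{n,h,i}\,d\mu\le C2^{-k}(|I_t|+\xi_t),$$
where $\xi_t\ge0$ has conditional second moment at most 2. Integrating over $0<t<V_k^*$ gives
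$$\max_{2^k\le n<2^{k+1}}\sup_h\int\sum_{i\le n,\ i\text{ even}}W_{n,h,i}V_i\,d\mu\le C2^{-k}\sum_{i<2^{k+1}}V_i+CR_k,$$
where $R_k=2^{-k}\int_0^{V_k^*}\xi_t\,dt$.

The first term is controlled, for all $k$ at once, by the classical inequality $P(\sup_nn^{-1}\sum_{i\le n}V_i>\lambda)\le EV_1/\lambda$. By the Cauchy–Schwarz inequality, $R_k$ has conditional second moment at most $2\cdot4^{-k}(V_k^*)^2$. Hence
$$\sum_kP(R_k>\lambda)\le\sum_kE\min\Big(1,\frac{2(V_k^*)^2}{4^k\lambda^2}\Big)\le E\sum_k2^k\min\Big(1,\frac{2V_1^2}{4^k\lambda^2}\Big)\le\frac{C\,EV_1}\lambda .\qquad∎$$

## 4. Integrated consistency

**Proof of Theorem 1(b).** *Bounded responses.* We use a uniform version of the concentration argument of [4]. By linearity assume $0\le Y\le1$. It then suffices to take $p=1$. Put
$$g_{n,h}(x)=\frac1{np_h(x)}\sum_{i\le n}Y_iK_h(X_i-x),\tag{9}$$
and let $g^1_{n,h}$ be the same expression with every $Y_i$ replaced by 1. Since $g_{n,h}=m_{n,h}g^1_{n,h}$,
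$$|m_{n,h}-m|\le\min(1,|g^1_{n,h}-1|)+\min(1,|g_{n,h}-T_hm|)+|T_hm-m|.$$
Lemma 5 handles the last term, uniformly over $h\le b_n$. The first term is a special case of the second. It remains to show that
$$G_n=\sup_{h\ge a_n}\int\min(1,|g_{n,h}-T_hm|)\,d\mu\to0\quad\text{a.s.}$$

By (6), changing one observation changes $G_n$ by at most $C/n$. McDiarmid's bounded differences inequality and the Borel–Cantelli lemma give $G_n-EG_n\to0$ a.s.

For fixed $x$, split $[a_n,\infty)$ into the sets on which $2^l\le p_h(x)/p_{a_n}(x)<2^{l+1}$, $l\ge0$. On the $l$th set, the envelope of the functions $YK_h(X-x)$ has second moment at most $2^{l+1}p_{a_n}(x)$, by monotone convergence. Applying Lemma 6 and summing over $l$,
$$E\sup_{h\ge a_n}|g_{n,h}(x)-T_hm(x)|^2\le\frac{C}{np_{a_n}(x)}.$$
This tends to zero for a.e. $x$ by (5). Dominated convergence gives $EG_n\to0$.

*General responses.* Let $Y''=Y1\{|Y|>L\}$, and let $m''_{n,h}$ be the estimator built from these responses. By the bounded case, almost surely,
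$$\limsup_n\sup_{a_n\le h\le b_n}\|m_{n,h}-m\|_{L^p(\mu)}\le\sup_{n,h}\|m''_{n,h}\|_{L^p(\mu)}+(E|Y''|^p)^{1/p}.$$
By part (a), the right side tends to zero in probability as $L\to\infty$. The left side does not depend on $L$, so it is zero a.s. ∎

### Nearest neighbours

Devroye, Györfi, Krzyżak and Lugosi [3] proved strong $L^1$ consistency of the $k_n$-nearest neighbour estimator for bounded $Y$ when $k_n\to\infty$ and $k_n/n\to0$. For unbounded $Y$ they required $k_n/\log n\to\infty$. Our argument removes that condition. (In general metric spaces, unbounded responses can destroy even consistency in mean [8].)

**Corollary 9.** *Use the Euclidean norm, and assume $P(\|X_1-X\|=\|X_2-X\|)=0$. If $E|Y|^p<\infty$, $k_n\to\infty$ and $k_n/n\to0$, then the $k_n$-nearest neighbour estimator converges to $m$ in $L^p(\mu)$ almost surely.*

*Proof.* In Proposition 8, replace $\Phi_h(x)$ by
$$\min\big(1,\ k^{-1}\#\{i:\text{fewer than $k$ of the $Z_j$ are strictly closer to $x$ than $y_i$ is}\}\big).$$
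This bounds the total weight of the marked points in any sample containing the $Z_j$.

For $x\in y_i+\Gamma_s$, let $\phi_{i,s}(x)=1/k$ if fewer than $k$ of the $Z_j$ lie in $(y_i+\Gamma_s)\cap B(y_i,\|x-y_i\|)$. In all other cases let $\phi_{i,s}(x)=0$. Since $\mu$ has no atoms, $Z_j\ne y_i$ a.s. By (2), every $Z_j$ in that set is then strictly closer to $x$ than $y_i$ is. So properties 1–3 hold, with $\sum_j\phi_{i,s}(Z_j)\le1$.

The proof of Theorem 1(a) now gives the maximal inequality over all $n$ and $k\le n$. Truncation, as above, reduces the claim to the bounded case in [3]. ∎

### The tail condition cannot be dropped

**Proposition 10.** *Let $d=1$ and $K(u)=1/(1+u^2)$. For every sequence $(h_n)$ there is a distribution with $E|Y|<\infty$ for which $\int|m_{n,h_n}-m|\,d\mu$ does not tend to zero in probability.*

*Proof.* For $s\geq1$ choose integers $J_s$ with $\log J_s\ge4^s$, and increasing integers $n_s\ge2^{s+2}J_s$. Cluster $s$ consists of the atoms $y_s$ and $x_{s,j}=y_s+4^jh_{n_s}$, $1\le j\le J_s$, each of mass $1/n_s$. Put the remaining mass on one further atom. Place the clusters so far apart that, at time $n_s$, observations outside cluster $s$ contribute at most $K(4^{J_s})$ to the denominator at any $x_{s,j}$. Let $Y=2^{-s}n_s$ at $y_s$ and $Y=0$ elsewhere, so that $EY=1$.

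With probability at least $c$, the first $n_s$ observations hit $y_s$ exactly once and miss $x_{s,j}$. Given this event, the denominator at $x_{s,j}$ has mean at most
$$CK(4^j)\Big(j+\sum_{i>j}16^{j-i}\Big)\le CjK(4^j).$$
By Markov's inequality, $m_{n_s,h_{n_s}}(x_{s,j})\ge c2^{-s}n_s/j$ on an event $E_j$ of probability at least $c$. The variable $\sum_jj^{-1}1_{E_j}$ is at most $\sum_{j\le J_s}j^{-1}$, and its mean is at least $c$ times this bound. Hence $\int m_{n_s,h_{n_s}}d\mu\ge c2^{-s}\log J_s\ge c2^s$ with probability bounded away from zero. ∎

## 5. Proof of Theorem 2(a)

It suffices to prove, for $Y\ge0$ and a.e. $x$, that $g_{n,h_n}(x)\to m(x)$ a.s., where $g_{n,h}$ is defined in (9). One then applies this to $Y^+$, $Y^-$ and the constant 1.

Let $\mathcal N_j=\{2^iN_j:i\ge0,\ 2^iN_j<N_{j+1}\}$, and put
$$\Psi(u)=\min(u^2,\sqrt u),\qquad \chi(u)=u\Psi(1/u)=\min(\sqrt u,1/u).$$
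We first show that, for a.e. $x$,
$$S(x):=\sum_j\sum_{\nu\in\mathcal N_j}\nu\,E\,\Psi\Big(\frac{YK_{\Lambda\eta_j}(X-x)}{\nu M(x,\eta_j)}\Big)<\infty.\tag{10}$$

**Step 1: good points.** Choose $d'>d$ with $\sigma:=1-\beta d'>0$. By (4) and Fubini's theorem,
$$\int \frac{M(x,R)}{M(x,r)}\,\mu(dx)\le C(R/r)^d\qquad(R\ge r).$$
So $\sum_{j\geq1}\sum_{i\ge0}j^{-2}2^{-id'}M(x,2^i\eta_j)/M(x,\eta_j)$ is integrable, and hence finite a.e. Together with (5), this shows that almost every $x$ satisfies, for some integer $D$,
$$M(x,\eta_j)\ge\eta_j^d/D,\qquad M(x,R)\le Dj^2(R/\eta_j)^{d'}M(x,\eta_j)\quad(j\ge1,\ R\ge\eta_j).\tag{11}$$
Fix $D$, and let $G$ be the set of points satisfying (11). Constants may now depend on $D$, $w$ and the bandwidth sequence. On $G$,
$$N_jM(x,\eta_j)\ge cN_j^{1-\beta d}\ge cN_j^\sigma.\tag{12}$$

**Step 2: counting scales.** The following estimate limits the number of scales at which one large response can affect good points.

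*Claim.* Let $y\in\mathbb R^d$, $v\ge1$ and $0<\tau\le t$. For $j$ in any set of indices, let $x_j\in G\cap B(y,v\eta_j)$, $\nu_j\in\mathcal N_j$ and $z_j=\nu_jM(x_j,\eta_j)$. Then
$$\sum_j\chi(z_j/\tau)\le C(w(t)+\log v).\tag{13}$$

*Proof.* For $i<j$ we have $B(x_i,\eta_i)\subset B(x_j,3v\eta_i)$ and $\eta_i/\eta_j\le(N_j/N_i)^\beta$. By (11),
$$\frac{z_i}{z_j}\le Cj^2v^{d'}\rho_i\,(N_j/N_i)^{-\sigma}\le Cj^2v^{d'}\rho_i^{\,1-\sigma(j-i)}.$$
Also $j^2\le i^2(1+j-i)^2\le Ci^2\rho_i^{\sigma(j-i)/4}$. If $j-i\ge2/\sigma$, it follows that
$$z_i/z_j\le Ci^2v^{d'}\rho_i^{-\sigma(j-i)/4}.$$
Therefore
$$z_j\ge2z_i\quad\text{whenever}\quad j-i\ge C\Big(1+\log v+\frac{\log i}{\log\rho_i}\Big).\tag{14}$$

Let $J\ge1$ be the least index with $N_{J+1}>t$, and put $J'=\lceil1/\sigma\rceil J$. By (1), $\log i/\log\rho_i\le Cw(t)$ for $i\le J$. Since $\rho_i$ is nondecreasing, this extends to $i\le J'$ with a larger constant.

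By (14), the indices $j\le J'$ split into at most $C(w(t)+\log v)$ residue classes, along each of which $z_j$ at least doubles at every step. Each class contributes at most a constant to (13).

Finally, monotonicity of $\rho_i$ gives $N_{J'+1}/N_1\ge(N_{J+1}/N_1)^{1/\sigma}$, so $N_{J'+1}^\sigma\ge ct$. By (12), the indices $j>J'$ contribute at most $Ct\sum_{j>J'}N_j^{-\sigma}\le C$. This proves the claim.

**Step 3: proof of (10).** Fix a value $(y,t)$ of $(X,Y)$. For integers $v\ge1$ put $\tau_v=t\kappa((v-1)/\Lambda)$. If $(v-1)\eta_j\le\|x-y\|<v\eta_j$, then $tK_{\Lambda\eta_j}(y-x)\le\tau_v$. So the contribution of $(y,t)$ to $\int_GS\,d\mu$ is at most
$$\sum_{v:\,\tau_v>0}\tau_v\sum_j\int_{G\cap B(y,v\eta_j)}\ \sum_{\nu\in\mathcal N_j}\chi\Big(\frac{\nu M(x,\eta_j)}{\tau_v}\Big)\frac{\mu(dx)}{M(x,\eta_j)}.$$
The innermost sum runs over a geometric progression, so it is at most a constant times its largest term. Take the supremum of that term over $x$, and then apply (4) and (13). The result is at most
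$$C\sum_v\tau_vv^d(w(t)+\log v)\le Ctw(t).$$
Thus $\int_GS\,d\mu\le C\,EYw(Y)<\infty$. Letting $D\to\infty$ proves (10).

**Step 4: convergence.** Put $m^{(L)}(x)=E(Y1\{Y>L\}\mid X=x)$. Fix $x$ such that:

* (10) holds, and (11) holds for some $D$;
* $T_hm(x)\to m(x)$, and $T_hm^{(L)}(x)\to m^{(L)}(x)$ for every integer $L$, as $h\to0$;
* $m^{(L)}(x)\to0$ as $L\to\infty$.

Almost every $x$ qualifies, by Lemma 5. For $j\ge1$, $\nu\in\mathcal N_j$ and $l\ge0$, put
$$A=2^lb\,\nu M(x,\eta_j),\qquad F=YK_{\Lambda\eta_j}(X-x),\qquad f_h=YK_h(X-x)1\{F\le A\}.$$
Fix $\epsilon>0$. Call $(j,\nu,l)$ *bad* if $F(X_i,Y_i)>A$ for some $i\le2\nu$, or if
$$\max_{n\le2\nu}\sup_{h\le\Lambda\eta_j}\Big|\sum_{i\le n}\big(f_h(X_i,Y_i)-Ef_h\big)\Big|>\epsilon A.$$
By Lemma 6, this has probability at most $C_\epsilon\nu E\min(1,F^2/A^2)$. Since $\sum_{l\ge0}\min(1,4^{-l}u^2)\le C\Psi(u)$, these probabilities sum to at most $C_\epsilon S(x)$. Almost surely, only finitely many triples are bad.

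Given a large $n$, choose $j,\nu,l$ with
$$N_j\le n<N_{j+1},\qquad \nu\le n<2\nu,\qquad 2^l\le \frac{p_{h_n}(x)}{bM(x,\eta_j)}<2^{l+1}.$$
This triple is not bad, and $A\le np_{h_n}(x)$. Hence
$$\big|g_{n,h_n}(x)-Ef_{h_n}/p_{h_n}(x)\big|\le\epsilon.$$
By (12), $A\to\infty$ with $n$. Since $F\le Y$, for each fixed $L$ we eventually have
$$0\le T_{h_n}m(x)-Ef_{h_n}/p_{h_n}(x)\le T_{h_n}m^{(L)}(x).$$
Thus $\limsup_n|g_{n,h_n}(x)-m(x)|\le\epsilon+m^{(L)}(x)$ a.s. Let $L\to\infty$ and $\epsilon\to0$. ∎

## 6. Proof of Theorem 2(b)

We use a biased Cantor measure. Along a run of zero digits, the mass of the window shrinks exactly as fast as the sample grows. A large response can therefore affect each scale of a run of length $L$, while it is counted only once in the moment condition.

**Step 1: the design.** Fix an integer $P\ge3$, and put $n_j=\lceil N_{jP}\rceil$ and $r_j=\eta_{jP}$. Then
$$n_{j+1}\ge4n_j,\qquad r_{j+1}\le2^{-P}r_j,\qquad r_j\le h_{n_j}\le\Lambda r_j.$$
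Let $\omega_1,\omega_2,\dots$ be independent digits in $\{0,1\}$, where $\omega_j=0$ has probability $n_j/n_{j+1}\le1/4$. For a fixed unit vector $\mathbf e$, let $\mu$ be the law of
$$X=\tfrac12\,\mathbf e\sum_j\omega_jr_j.$$

For $x$ in the support, let $\mathcal C_j(x)$ be the cylinder of points that share the first $j-1$ digits of $x$. It has diameter at most $r_j$. Two points whose first differing digit is the $i$th are at distance at least $r_i/4$.

Put $a_j(x)=n_j\mu(\mathcal C_j(x))$. Then $1\le a_j\le n_j$, and
$$a_{j+1}=a_j\ \text{ if }\omega_j=0,\qquad a_{j+1}\ge3a_j\ \text{ if }\omega_j=1.\tag{15}$$
Since $a_i\le a_j$ for $i<j$,
$$n_jp_{h_{n_j}}(x)\le a_j(x)\Big(1+\sum_{i<j}\frac{n_j}{n_i}\,\kappa\Big(\frac{r_i}{4\Lambda r_j}\Big)\Big)\le C_2a_j(x).$$
To justify the last inequality, consider the two cases of the theorem. If $K$ has bounded support, we take $P$ so large that the sum vanishes. If $(h_n)$ is polynomial, then $n_j/n_i\le2(r_i/r_j)^{1/\alpha}$, and the exponential decay of $\kappa$ bounds the $i$th term by $Cr_j/r_i$.

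Let $D_j(x)=\sum_{i\le n_j}K_{h_{n_j}}(X_i-x)$ be the denominator at time $n_j$. We have $Ee^{D_j(x)}\le e^{2C_2a_j(x)}$, so $D_j(x)>3C_2a_j(x)$ has probability at most $e^{-C_2a_j(x)}$. By (15) and the strong law for the digits, $a_j(x)\ge3^{j/2}$ eventually, for a.e. $x$. Hence, for a.e. $x$, almost surely
$$D_j(x)\le3C_2a_j(x)\quad\text{for all large }j.\tag{16}$$

**Step 2: blocks of digits.** We proceed in stages $g=1,2,\dots$. At stage $g$ we choose a large index $I$ and set
$$J=\Big\lfloor \frac I{3P}\Big\rfloor,\qquad L=\Big\lfloor\frac{\log I}{4P\log\rho_I}\Big\rfloor.$$
Take $\lfloor J/L\rfloor$ disjoint blocks $\{u,\dots,u+L-1\}$ inside $[J,2J)$, and label each by its first element $u$. All digits of block $u$ vanish with probability
$$\pi_u=n_u/n_{u+L}\ge\tfrac12\rho_I^{-PL}\ge\tfrac12I^{-1/4}.$$

Since (1) fails, there are arbitrarily large $I$ with
$$L\ge g2^gw(N_I).\tag{17}$$
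Choose such an $I$ so large that:

* the blocks lie beyond those of all earlier stages;
* $gn_{2J}\le N_I$, which is possible because $N_I/N_{2JP}\ge2^{I/3}$;
* $\Pi:=\sum_u\pi_u\ge1$, where the sum is over this stage. This is possible because $L\le\log I$.

Put $\epsilon=1/(L\Pi)\le1$. Below, $g,L,\epsilon$ always refer to the stage of the block under discussion.

The sum of $\pi_u$ over all stages is infinite, so $\sum_jn_j/n_{j+1}=\infty$. Hence $\mu(\mathcal C_j(x))\le\prod_{i<j}(1-n_i/n_{i+1})\to0$, and $\mu$ has no atoms.

**Step 3: the response.** Consider a block $u$ and a cylinder $\mathcal C$ of the form $\mathcal C_u(x)$. Put $a=n_u\mu(\mathcal C)\geq1$. Let $\mathcal C^0\subset\mathcal C$ be the subcylinder on which all digits of the block vanish. Its mass is $\pi_u\mu(\mathcal C)=a/n_{u+L}$. Choose a Borel set $F_{\mathcal C}\subset\mathcal C^0$ with
$$\mu(F_{\mathcal C})=\epsilon/n_{u+L}=\epsilon\pi_u\mu(\mathcal C)/a.$$

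Let $m$ be the supremum of the functions $ga1_{F_{\mathcal C}}$ over all stages, blocks and cylinders. Since $ga\le N_I$, (17) gives at stage $g$
$$\sum_{u,\mathcal C}ga\,w(ga)\,\mu(F_{\mathcal C})\le g\,w(N_I)\,\epsilon\Pi=\frac{g\,w(N_I)}L\le2^{-g}.$$
In particular, almost every point lies in only finitely many sets $F_{\mathcal C}$, so the supremum is a.e. a finite maximum. Set $m=0$ on the exceptional null set, and let $Y=m(X)$. Then $EYw(Y)\le1$.

**Step 4: divergence.** Let $l_u(x)\in\{0,\dots,L\}$ be the number of initial zeros of $x$ in block $u$, and define
$$\zeta_u(x)=\epsilon\,\frac{n_{u+l_u(x)}}{n_{u+L}}\,1\{l_u(x)\ge1\}\in[0,1].$$
These variables are independent under $\mu$. For $1\le l\le L$ we have $\mu(l_u=l)\ge\frac34n_u/n_{u+l}$, and so
$$\int\zeta_u\,d\mu\ge\tfrac34\,\epsilon L\pi_u.$$
The means therefore sum to at least $3/4$ in every stage. A series of independent $[0,1]$-valued variables diverges a.s. if its means have infinite sum. Thus $\sum_u\zeta_u(x)=\infty$ for a.e. $x$.

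Fix such an $x$ for which (16) also holds a.s. For each block with $l_u(x)\ge1$, put $j=u+l_u(x)$ and $\mathcal C=\mathcal C_u(x)$. Let $A_u$ be the event that $X_i\in F_{\mathcal C}$ for some $i$ with $n_{j-1}<i\le n_j$. Different blocks give different values of $j$, so these events are independent. Since $n_j-n_{j-1}\ge\frac34n_j$, the probability of $A_u$ is at least
$$1-e^{-3\zeta_u(x)/4}\ge\tfrac38\zeta_u(x).$$
By the second Borel–Cantelli lemma, infinitely many $A_u$ occur almost surely.

We have $F_{\mathcal C}\subset\mathcal C^0\subset\mathcal C_j(x)$, and $a_j(x)=a_u(x)$ by (15). So on $A_u$, one of the first $n_j$ observations has kernel value at least $b$ and response at least $ga_j(x)$. All responses are nonnegative. By (16), for all large $u$ such that $A_u$ occurs,
$$m_{n_j,h_{n_j}}(x)\ge\frac{b\,g\,a_j(x)}{3C_2a_j(x)}=\frac{bg}{3C_2}.$$
Each stage has finitely many blocks, so $g\to\infty$ along these events. Hence $\limsup_nm_{n,h_n}(x)=\infty$ almost surely. Fubini's theorem completes the proof. ∎
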